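\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{problem}[lem]{Problem}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}

\begin{document}

\title{On weighted sums of non-empty cross-$q$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract.}\quad Let $\cA$ be a family of $k$-subsets of $[n]$ and let $\cB$ be a $q$-intersecting family of sets of size at most $l\le k$. Suppose that $\cA$ and $\cB$ are cross-$q$-intersecting and that all their members have at least $q$ elements in $[r]$. For every $n>k+l-q$ and arbitrary positive weights on the levels of $\cB$, we determine the maximum of $|\cA|$ plus the weight of $\cB$. This carries the weighted inequality of Shi, Frankl and Qian, for $k\ge l$, from $q=1$ to all $q$ and from one level to any number of levels. We then determine the maximum total size of non-empty cross-$q$-intersecting families of arbitrary uniformities $k_1\ge\cdots\ge k_t$ for all $n\ge k_1+k_2$. This answers a problem of the same authors for all but at most $q-1$ values of $n$, and the range is best possible for our formula.}

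\vskip 0.3cm
\noindent{\bf Keywords:} finite set; cross-$q$-intersecting; non-empty family; lattice walk

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. A {\it family} is a subset of the power set $2^{[n]}$. The family of all $k$-subsets of $[n]$ is $\binom{[n]}{k}$, and $\cF^{(k)}=\cF\cap\binom{[n]}{k}$. A family is {\it $q$-intersecting} if any two of its members, equal or not, share at least $q$ elements. Families $\cA_1,\dots,\cA_t$ are {\it cross-$q$-intersecting} if $|A\cap B|\ge q$ whenever $A\in\cA_i$, $B\in\cA_j$ and $i\ne j$. For $q=1$ the letter $q$ is omitted.

Erd\H{o}s, Ko and Rado \cite{EKR} found the largest size of an intersecting family in $\binom{[n]}{k}$. For general $q$ the answer is the Complete Intersection Theorem.

\begin{thm}\label{AK} (Ahlswede and Khachatrian, \cite{AK}) For $k\ge q\ge1$ and $n>2k-q$, the largest size of a $q$-intersecting family in $\binom{[n]}{k}$ is
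$$M(n,k,q)=\max_{0\le i\le (n-q)/2}\left|\left\{A\in\binom{[n]}{k}:|A\cap[q+2i]|\ge q+i\right\}\right|.$$
\end{thm}

Sums of sizes of non-empty cross-intersecting families were first studied by Hilton and Milner \cite{HM}. Our starting point is the following weighted form of their inequality.

\begin{thm}\label{SFQ} (Shi, Frankl and Qian, \cite{SFQ}) Let $n\ge k+l$, $l\ge r\ge1$ and $c>0$. Any cross-intersecting $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{l}$ with $\binom{n-r}{l-r}\le|\cB|\le\binom{n-1}{l-1}$ satisfy
$$|\cA|+c|\cB|\le\max\left\{\binom nk-\binom{n-r}{k}+c\binom{n-r}{l-r},\ \binom{n-1}{k-1}+c\binom{n-1}{l-1}\right\}.$$
\end{thm}

Problem 4.5 of \cite{SFQ} asks for the maximum total size of non-empty cross-$q$-intersecting families of uniformities $k_1\ge\cdots\ge k_t$, where $n>k_1+k_2-q$. The case $t=2$ had been treated by Wang and Zhang \cite{WZ}. The case $q=1$ was settled by Huang and Peng \cite{HP}, who also allow weights, and by Zhang and Feng \cite{ZF}. For equal uniformities the answer is as follows.

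\begin{thm}\label{LZ} (Li and Zhang, \cite{LZ}) Let $k>q\ge1$, $n>2k-q$ and $t\ge2$. Non-empty cross-$q$-intersecting families $\cA_1,\dots,\cA_t\subseteq\binom{[n]}{k}$ satisfy
$$\sum_{j=1}^t|\cA_j|\le\max\left\{\sum_{i=q}^{k}\binom ki\binom{n-k}{k-i}+t-1,\ tM(n,k,q)\right\}.$$
\end{thm}

The problem for different uniformities is listed as open in \cite{WLWF}. To state our results, for $q\le r\le n$ and $0\le i\le(n-q)/2$ put
$$\cP_r=\{A\subseteq[n]:[r]\subseteq A\},\qquad \cR_r=\{A\subseteq[n]:|A\cap[r]|\ge q\},$$
$$\cF_{r,i}=\cP_r\cup\{A\in\cR_r:|A\cap[q+2i]|\ge q+i\}.$$
The families $\cP_r$ and $\cR_r$ are cross-$q$-intersecting, and $\cF_{r,i}$ is $q$-intersecting. Maxima over $i$ are always taken over the range above.

\begin{thm}\label{main} Let $n\ge r\ge q\ge1$, $k\ge l_1\ge\cdots\ge l_m\ge q$, $n>k+l_1-q$ and $c_1,\dots,c_m>0$. Let $\cA\subseteq\cR_r^{(k)}$, $\cB_j\subseteq\cR_r^{(l_j)}$ and $\cB=\cB_1\cup\cdots\cup\cB_m$. If $\cB$ is $q$-intersecting and $\cA,\cB$ are cross-$q$-intersecting, then
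$$|\cA|+\sum_{j}c_j|\cB_j|\le\max\Big\{|\cR_r^{(k)}|+\sum_{j}c_j|\cP_r^{(l_j)}|,\ \max_i\Big(|\cF_{r,i}^{(k)}|+\sum_{j}c_j|\cF_{r,i}^{(l_j)}|\Big)\Big\},$$
and the bound is attained.
\end{thm}

The hypotheses correspond to the two size conditions in Theorem \ref{SFQ}. There the Kruskal--Katona theorem allows one to take lexicographic initial segments, and the conditions then say that $\cB$ is intersecting and contains $\cP_r^{(l)}$. In our setting, $\cB_j\supseteq\cP_r^{(l_j)}\neq\emptyset$ forces all the families to lie in $\cR_r$, because $n>k+l_1-q$.

Combined with a matching argument, Theorem \ref{main} gives our second result.

\begin{thm}\label{multi} Let $t\ge2$, $k_1\ge\cdots\ge k_t=r\ge q\ge1$, $c_1=1$ and $0<c_2,\dots,c_t\le1$. Suppose that $n\ge k_1+k_2$ or, more generally, that $n>k_1+k_2-q$ and $n\ge k_1+k_j$ whenever $k_j<k_1$. If $\cA_j\subseteq\binom{[n]}{k_j}$, $j\in[t]$, are non-empty and cross-$q$-intersecting, then
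\begin{equation}\label{bound}
\sum_{j=1}^tc_j|\cA_j|\le\max\Big\{|\cR_r^{(k_1)}|+\sum_{j=2}^tc_j\binom{n-r}{k_j-r},\ \max_i\sum_{j=1}^tc_j|\cF_{r,i}^{(k_j)}|\Big\},
\end{equation}
and the bound is attained.
\end{thm}

Theorem \ref{multi} contains Theorem \ref{LZ}. In Section 4 we show that the families of Theorem \ref{AK} cannot replace the families $\cF_{r,i}$, and that (\ref{bound}) can fail for $n=k_1+k_2-1$.

\section{Proofs of Theorem \ref{main} and Theorem \ref{multi}}

Both bounds are attained by the families that appear in them, so we only prove the inequalities.

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

\medskip
We use shifting and Frankl's encoding of sets by lattice walks \cite{F}. The plan is to pass to families that depend only on the signs of a walk, and then to remove these signs one at a time.

Put $T=q-1$. A {\it walk} is a sequence $h=(h_0,\dots,h_n)$ with $h_0\in\{-T,T\}$ and $h_x-h_{x-1}=\pm1$. Walks form a distributive lattice under the pointwise order. Call a time $x$ {\it odd} if $x\equiv q\pmod 2$ and {\it even} otherwise, so that $h_x$ is odd exactly at odd times. A {\it zero} of $h$ is a time $x$ with $h_x=0$. To a set $A$ we attach the walk
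$$h^A_x=2|A\cap[x]|-x-T.$$

A family is {\it shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Simultaneous shifting makes any list of families shifted. It preserves sizes, uniformities, the (cross-)$q$-intersecting properties and containment in $\cR_r$; see \cite{F}. The next lemma is standard.

\begin{lem}\label{walk} (a) If $|A\cap B|<q$, then $h^A\le-h^B$.

(b) If $\cA,\cB$ are shifted and cross-$q$-intersecting, then $h^A\not\le-h^B$ for all $A\in\cA$ and $B\in\cB$.
\end{lem}
\begin{proof} Let $g_x=|A\cap[x]|+|B\cap[x]|-x$. Then $h^A+h^B=2(g-T)$ and $g\le|A\cap B|$, which gives (a). For (b), take a pair with $g\le T$ and $|A\cap B|$ minimal, and let $y=\max(A\cap B)$. Since $g_y<|A\cap B|$, there is a largest $z<y$ outside $A\cup B$. We have $g_x<g_y$ for $z\le x<y$. So replacing $y$ by $z$ in $B$ keeps $g\le T$, contrary to minimality.
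\end{proof}

Set $e=|2k-n-T|$ and $d_j=n+T-2l_j$. The hypotheses $l_j\le k$ and $n>k+l_j-q$ say that $d_j\ge e$. Thus the walk of an $l_j$-set ends at $-d_j\le-e$, while for a $k$-set $A$ the walk $-h^A$ ends at $e$ or $-e$.

For sets $X,Y$ of walks write $X\preceq Y$ if $g\wedge h\in X$ and $g\vee h\in Y$ for all $g\in X$, $h\in Y$. We need two consequences of the Ahlswede--Daykin theorem \cite{AD}, namely the inequalities of Holley \cite{Ho} and of Fortuin, Kasteleyn and Ginibre \cite{FKG}.

\medskip
\noindent{\bf (H)} {\it If $X\preceq Y$ are non-empty, then the mean of an increasing function on $X$ is at most its mean on $Y$. This also holds for paths on a time interval $[x,n]$, weighted by a non-negative function of the initial height.}

\noindent{\bf (FKG)} {\it Under the uniform measure on a sublattice, an increasing function and a decreasing function are non-positively correlated.}

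\medskip
Fix an odd time $s$ and a set $J\subseteq\{q,\dots,n\}$. The {\it type} $\tau(h)$ is the vector that records $h_0$, the signs of $h_x$ at the odd times $x\le s$ and, for each $y\in J$, the number $-1$, $0$ or $1$ according as $h_y\le T-y$, $|h_y|<y-T$ or $h_y\ge y-T$. Types are ordered coordinatewise.

\begin{lem}\label{round} There is a random map $\Theta$ from walks to walks with the following properties.

(i) $\tau(\Theta(h))=\tau(h)$, and $\tau(g)\le\tau(h)$ implies $\Theta(g)\le\Theta(h)$.

(ii) $\Theta(h)_x+\Theta(-h)_x\le0$ for all $x\le\min\{s+1,n\}$.

(iii) Let $U$ be an up-set and let $X$ be the set of walks with a given type and a given end $z$. The expectation of $|X\cap\Theta^{-1}(U)|$ is at least $|X\cap U|$ if $z\le-e$, and at most $|X\cap U|$ if $z\ge-e$.
\end{lem}
\begin{proof} The pointwise median of three paths of the same parity is a path. Hence the ends of the walks of type $\tau$ form a progression with difference $2$. Let $z(\tau)$ be the end closest to $-e$, and let $L(\tau)$ be the set of walks of type $\tau$ ending at $z(\tau)$. The smallest and the largest possible end increase with $\tau$, and hence so does $z(\tau)$. Also $-z(-\tau)$ is the possible end for $\tau$ closest to $e$. Therefore
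$$L(\tau)\preceq L(\tau')\ \text{ for }\tau\le\tau',\qquad L(\tau)\preceq-L(-\tau).$$
Among the walks of $L(\tau)$ with $h_{x-1}=y$, let $p_x(\tau,y)$ be the proportion with $h_x=y+1$. By (H), whenever these numbers are defined,
\begin{equation}\label{pp}
p_x(\tau,y)\le p_x(\tau',y)\ \text{ for }\tau\le\tau',\qquad p_x(\tau,y)+p_x(-\tau,-y)\le1.
\end{equation}

Take independent uniform variables $\theta_1,\dots,\theta_n$ in $(0,1)$, the same for all types. For $h$ of type $\tau$, start $\Theta(h)$ at $h_0$. If its height at time $x-1$ is $y\ge0$, let it go up exactly when $\theta_x<p_x(\tau,y)$. If $y<0$, let it go up exactly when $1-\theta_x<p_x(\tau,y)$. The set $L(\tau)$ is defined by separate conditions at separate times, so its uniform distribution is a Markov chain. Thus $\Theta(h)$ is uniform on $L(\tau)$, and (iii) follows from (H).

Two walks cannot cross without meeting, so the first part of (\ref{pp}) gives (i). The sum in (ii) is even and starts at $0$. Suppose that the two walks are at heights $y$ and $-y$ at time $x-1\le s$. If $y\ne0$, the second part of (\ref{pp}) prevents both from going up. If $y=0$, then $x$ is an odd time with $x\le s$, and the types prescribe opposite steps. This proves (ii).
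\end{proof}

Let $\Omega$ be the set of walks with $|h_r|<r-T$. Note that $h^A\in\Omega$ if and only if $A\in\cR_r\setminus\cP_r$. For $X\subseteq\Omega$ define
$$\mu(X)=\sum_jc_j\Big|\Big\{B\in\tbinom{[n]}{l_j}:h^B\in X\Big\}\Big|,\qquad \nu(X)=\Big|\Big\{A\in\tbinom{[n]}{k}:-h^A\in X\Big\}\Big|,$$
and let $w=\mu-\nu$. For an odd time $x$ let $D_x=\{h\in\Omega:h_x>0\}$, and put $M=\max\{0,\max_xw(D_x)\}$. Call an up-set $U$ {\it proper} if $U\cap-U=\emptyset$.

\begin{prop}\label{key} Every proper up-set $U$ of $\Omega$ satisfies $w(U)\le M$.
\end{prop}

We first deduce the theorem. Assume that all families are shifted, and let $U$ consist of the walks in $\Omega$ lying above $h^B$ for some $B\in\cB$. By Lemma \ref{walk}, $U$ is proper and $-h^A\notin U$ for $A\in\cA$. Hence
$$|\cA|+\sum_jc_j|\cB_j|\le|\cR_r^{(k)}|+\sum_jc_j|\cP_r^{(l_j)}|+w(U).$$
With $D_{q+2i}$ in place of $U$, the right side equals $|\cF_{r,i}^{(k)}|+\sum_jc_j|\cF_{r,i}^{(l_j)}|$. For odd times $x<q$ we have $\mu(D_x)=0$. So Proposition \ref{key} implies Theorem \ref{main}.

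It remains to prove the proposition. We may assume $r>q$, since otherwise $\Omega$ is empty. Until the end of that proof, every path whose time interval contains $r$ is required to satisfy $|h_r|<r-T$.

For an even time $\sigma$, let $N_d(\sigma)$ be the number of paths from height $0$ at time $\sigma$ to height $d$ at time $n$. Clearly $N_d=N_{-d}$. Taking medians shows that $N_e(\sigma)=0$ implies $N_{d_j}(\sigma)=0$. Define
$$\gamma(\sigma)=\sum_jc_j\frac{N_{d_j}(\sigma)}{N_e(\sigma)},$$
with $\gamma(\sigma)=0$ if $N_e(\sigma)=0$ or $\sigma=\infty$.

\begin{lem}\label{gamma} The function $\gamma$ is non-increasing.
\end{lem}
\begin{proof} Let $\sigma<\sigma'$. Prefixing a zigzag shows that $N_e(\sigma')>0$ implies $N_e(\sigma)>0$. So it suffices to prove $N_e(\sigma)N_d(\sigma')\le N_d(\sigma)N_e(\sigma')$ for $d=d_j$. Let $g$ and $g'$ be counted by $N_e(\sigma)$ and $N_d(\sigma')$. Since $d\ge e$, there is a first time $x\ge\sigma'$ with $|g_x|=|g'_x|$. Exchange the parts after time $x$ and, if $g_x\ne g'_x$, negate both parts up to time $x$. The same rule recovers $g$ and $g'$, so this is the required injection.
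\end{proof}

\begin{proof}[Proof of Proposition \ref{key}] The {\it pattern} of a walk on a set of odd times is its vector of signs at those times. A set of patterns also denotes the set of walks in $\Omega$ having those patterns.

\medskip
\noindent{\bf Step 1. Reduction to patterns.} Call $U\subseteq\Omega$ {\it $s$-determined} if it is given by a proper up-set of patterns on the odd times up to $s$. Take $\Theta$ from Lemma \ref{round} with $J=\{r\}$. The first sign of a walk determines $h_0$, so on $\Omega$ types and patterns are the same thing. If $U$ is an up-set of $\Omega$ and $\Theta^{-1}(U)$ is proper, then by (i) the patterns of $\Theta^{-1}(U)$ generate a proper up-set that defines it. Thus $\Theta^{-1}(U)$ is $s$-determined. By (iii), $w(\Theta^{-1}(U))\ge w(U)$ for some outcome of $\Theta$.

If $s$ is the last odd time and $U$ is proper, then $\Theta^{-1}(U)$ is proper by (ii). Hence the maximum of $w$ over proper up-sets is attained by an $s$-determined set $U$, and we choose one with $s$ minimal. We may assume that $U\ne\emptyset$ and that $s$ is not the first odd time, since otherwise $U\in\{\emptyset,D_s\}$. We claim that
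\begin{equation}\label{big}
\gamma(\sigma)>1\quad\text{for every even time }\sigma<s.
\end{equation}

By Lemma \ref{gamma}, it is enough to refute $\gamma(s-1)\le1$. Let $U_-\subseteq U_+$ be the sections of $U$ obtained by fixing the sign at time $s$. Split $U_+\setminus U_-$ into
$$S=\{\pi\in U_+\setminus U_-:-\pi\in U_+\}\quad\text{and}\quad H=(U_+\setminus U_-)\setminus S.$$
Since $U$ is proper, $S=-S$. For $X\in\{S,H\}$, let $X^\pm$ be the set of walks with pattern in $X$, $h_{s-1}=0$ and $h_s=\pm1$. Then
$$w(X^\pm)=\beta(X)a_\pm-\beta(-X)b_\pm.$$
Here $\beta(X)$ counts the paths on $[0,s-1]$ from $-T$ to $0$ with pattern in $X$, and $a_\pm$, $b_\pm$ are the weights of the continuations for $\mu$ and $\nu$. We have $a_++a_-=\gamma(s-1)(b_++b_-)$. By (H), $a_+b_-\le a_-b_+$, and comparing the ends $-d_j$ and $d_j$ gives $a_+\le a_-$.

If $\gamma(s-1)\le1$, these relations give $a_+\le b_+$, and so $w(S^+)\le0$. The set $U\cup H^-$ is a proper up-set, so $w(H^-)\le0$ by maximality. Thus $a_-w(H^+)\le a_+w(H^-)\le0$. As $a_-=0$ forces $a_+=0$, we get $w(H^+)\le0$ in every case.

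Now $U'=U\setminus(S^+\cup H^+)$ has $w(U')\ge w(U)$. It is the up-set of walks whose pattern lies in $U_-$, or lies in $U_+$ while $h_{s-1}>0$. Take $\Theta$ for the time $s-2$. If $\Theta(h)$ and $\Theta(-h)$ were both in $U'$, their patterns would be in $S$, and both would be positive at time $s-1$. This contradicts (ii). So $\Theta^{-1}(U')$ is proper, which contradicts the minimality of $s$. This proves (\ref{big}).

\medskip
\noindent{\bf Step 2. A stronger statement.} For an odd time $x\le s$, let $I_x$ be the set of odd times in $[x,s]$, and let $Z_x$ be the set of walks in $\Omega$ with a zero in $[0,x]$. An {\it $x$-pair} consists of up-sets $P\subseteq Q$ of $\{-,+\}^{I_x}$ with $P\ne\emptyset$ and $P\cap-Q=\emptyset$. Put
$$W_x(P,Q)=\tfrac12w(P\cap Z_x)+\tfrac12w(Q\cap Z_x)+\mu(P\setminus Z_x)-\nu(Q\setminus Z_x).$$
We prove by downward induction on $x$ that $W_x(P,Q)\le M$ for every $x$-pair. For the first odd time and $P=Q=U$, this is the proposition. For $x=s$ the only pair is $P=Q=D_s$. So let $x<s$, and let $(P,Q)$ maximize $W_x$.

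By reflection, the number $u(y)$ of paths on $[0,x]$ that have a zero and end at $y$ is the same for the starts $-T$ and $T$, and $u(y)=u(-y)$. Hence, on $Z_x$, both $\mu$ and $\nu$ count paths on $[x,n]$ with the weight $u(h_x)$. Outside $Z_x$, the walks counted by $\mu$ have $h_x<0$ and those counted by $\nu$ have $h_x>0$. We distinguish two cases.

\medskip
\noindent{\bf (a).} $(-,+,\dots,+)\in P$.

Let $f=\frac12(1_P+1_Q)$. Then $f$ is increasing, $f(\omega)+f(-\omega)\le1$, and $W_x(P,Q)$ equals
$$W_x(f):=\int_{Z_x}f\,dw+\int_{\Omega\setminus Z_x}\max\{2f-1,0\}\,d\mu-\int_{\Omega\setminus Z_x}\min\{2f,1\}\,d\nu.$$
Consider the paths on $[x,n]$, weighted by $u(h_x)$, with pattern $\omega$ on $I_{x+2}$ and end $z$. When their total weight is positive, let $p(\omega,z)$ be the proportion with $h_x>0$. By (H), $p$ increases with $(\omega,z)$. By symmetry, $p(-\omega,-z)=1-p(\omega,z)$. Let $\alpha(\omega)$ be the largest value of $p(\omega',z)$ with $\omega'\le\omega$ and $z\le-e$, or $0$ if there is none. Then $\alpha$ is increasing, $\alpha(\omega)+\alpha(-\omega)\le1$, and
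\begin{equation}\label{alpha}
p(\omega,z)\le\alpha(\omega)\ \text{ for }z\le-e,\qquad p(\omega,z)\ge\alpha(\omega)\ \text{ for }z\ge-e.
\end{equation}
Define
$$f'(\omega)=\alpha(\omega)f(+,\omega)+(1-\alpha(\omega))f(-,\omega).$$
This function is increasing and satisfies $f'(\omega)+f'(-\omega)\le1$. In the present case, $f'(+,\dots,+)=1$.

We have $W_x(f)\le W_{x+2}(f')$. For the contribution of $Z_x$ this follows from (\ref{alpha}). Outside $Z_x$ it holds walk by walk, because $f(-,\omega)\le f'(\omega)\le f(+,\omega)$ and $\max\{2f'-1,0\}\le f'\le\min\{2f',1\}$.

For $\theta$ uniform in $(0,\frac12)$, the sets $P'=\{f'\ge1-\theta\}$ and $Q'=\{f'>\theta\}$ form an $(x+2)$-pair. They contain $\omega$ with probabilities $\max\{2f'(\omega)-1,0\}$ and $\min\{2f'(\omega),1\}$, whose sum is $2f'(\omega)$. So $W_{x+2}(f')$ is the expectation of $W_{x+2}(P',Q')$, which is at most $M$ by induction.

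\medskip
\noindent{\bf (b).} $(-,+,\dots,+)\notin P$.

Now $P\subseteq D_x$, and so $\mu(P\setminus Z_x)=0$. For $\omega\in Q$, let $\rho(\omega)$ be the least $y\in I_x$ such that $\omega$ stays in $Q$ when all its signs after time $y$ are made negative. Put $\rho(\omega)=\infty$ for $\omega\notin Q$. Since $(-,\dots,-)\notin Q$, each $\omega\in Q$ is positive at time $\rho(\omega)$, and therefore $\rho(\omega)\ne\rho(-\omega)$. As $\rho$ is decreasing,
$$V=\{\omega:\rho(\omega)<\rho(-\omega)\}$$
is a proper up-set with $P\subseteq V\subseteq Q$. By the maximality of $(P,Q)$,
\begin{align}
W_x(P,Q)&\le2W_x(P,Q)-W_x(V,V)\notag\\
&\le w(P\cap Z_x)+w((Q\setminus V)\cap Z_x)-\nu(Q\setminus Z_x).\label{split}
\end{align}

Let $\sigma(h)$ be the first zero of $h$ after time $x$, or $\infty$ if there is none. Fix a value $\sigma$ and put $Y=\{h\in Z_x:\sigma(h)=\sigma\}$. We claim that
\begin{equation}\label{slice}
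w(P\cap Y)+w((Q\setminus V)\cap Y)\le(\gamma(\sigma)-1)\,\nu(Q\cap D_x\cap Y).
\end{equation}
Note that $\mu(D_x\cap Y)=\gamma(\sigma)\nu(D_x\cap Y)$. For $\sigma=\infty$ this holds because the walks counted by $\mu$ end at a non-positive height. If $\sigma>s$, the walks in $Y$ have constant patterns. Then $P$, $V$ and $Q$ all agree with $D_x$ on $Y$, and (\ref{slice}) is an equality.

Let $\sigma<s$, so that $\gamma(\sigma)>1$ by (\ref{big}). Applying (H) to the continuations after time $\sigma$ gives
\begin{equation}\label{Ppart}
w(P\cap Y)\le(\gamma(\sigma)-1)\,\nu(P\cap Y).
\end{equation}
For $\omega\in Q\setminus V$ we have $\rho(-\omega)<y:=\rho(\omega)<\infty$. Let $C$ be the cylinder of all patterns that agree with $\omega$ up to time $y$. These cylinders partition $Q\setminus V$, and $-C\subseteq V$. Let $C^*$ be the one of $C$ and $-C$ that is positive at time $x$. The sets $C^*$ are pairwise disjoint subsets of $Q\cap D_x$. They miss $P$, since $-C^*\subseteq Q$.

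Fix $C$, and let $E$ be the set of walks in $Y$ with a zero after time $y$. Walks in $C$ are positive at time $y$, so $\mu(C\cap Y)=\mu(C\cap E)$. Splitting according to the first zero after $y$ and using Lemma \ref{gamma}, we get $\mu(C\cap E)\le\gamma(\sigma)\nu(C\cap E)$. Reflecting a walk between its first zero and its first zero after $y$ shows that $\nu(C\cap E)=\nu(-C\cap E)$. Hence
$$w(C\cap Y)\le(\gamma(\sigma)-1)\,\nu(C\cap E)\le(\gamma(\sigma)-1)\,\nu(C^*\cap Y).$$
Summing over $C$ and adding (\ref{Ppart}) proves (\ref{slice}).

On $D_x$ put $\phi(h)=\gamma(\sigma(h))1_{Z_x}(h)-1$. By (\ref{split}) and (\ref{slice}),
\begin{equation}\label{phi}
W_x(P,Q)\le\int_{Q\cap D_x}\phi\,d\nu,\qquad\text{while}\qquad w(D_x)=\int_{D_x}\phi\,d\nu.
\end{equation}
The walks in $D_x$ counted by $\nu$ form a sublattice, and they start at $T\ge0$. On this sublattice $1_{Z_x}$ is decreasing and $\sigma(h)$ is increasing, so $\phi$ is decreasing by Lemma \ref{gamma}. If $\nu(D_x)=0$, then $W_x(P,Q)\le0$. Otherwise (FKG) gives
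$$W_x(P,Q)\le\frac{\nu(Q\cap D_x)}{\nu(D_x)}\,w(D_x)\le M.$$
This finishes the induction, and with it the proof of Theorem \ref{main}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{multi}}

\medskip
The {\it value} of a tuple $(\cA_1,\dots,\cA_t)$ is $\sum_jc_j|\cA_j|$. We first move all the families into $\cR_r$, and then make $\cA_2,\dots,\cA_t$ $q$-intersecting.

\begin{lem}\label{inside} Under the hypotheses of Theorem \ref{multi}, some cross-$q$-intersecting tuple of subfamilies of $\cR_r^{(k_1)},\dots,\cR_r^{(k_t)}$ has value at least $\sum_jc_j|\cA_j|$.
\end{lem}
\begin{proof} After shifting, $[k_j]\in\cA_j$ for all $j$. If $k_{t-1}=r$, every family lies in $\cR_r$. So let $r'=k_{t-1}>r$. Adding $[r']$ to each of $\cA_1,\dots,\cA_{t-1}$ keeps the families shifted and cross-$q$-intersecting. Let $U_j$ be the up-set generated by the walks of the $j$th family after this addition. By Lemma \ref{walk}, $U_i\cap-U_j=\emptyset$ for $i\ne j$.

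Take $\Theta$ from Lemma \ref{round} with $k=k_1$, $J=\{r,r'\}$ and $s$ the last odd time. Put
$$\cA'_1=\Big\{A\in\tbinom{[n]}{k_1}:-\Theta(-h^A)\in U_1\Big\},\qquad \cA'_j=\Big\{A\in\tbinom{[n]}{k_j}:\Theta(h^A)\in U_j\Big\}$$
for $j\ge2$. Apply (iii) to $U_2,\dots,U_t$ and to the complement of $-U_1$. It shows that the expected value does not decrease, and we fix an outcome for which the value does not decrease. By (ii), $-\Theta(-h^A)\in U_i$ for all $i$ and all $A\in\cA'_i$. So (i) gives
\begin{equation}\label{types}
\tau(h^B)\not\le\tau(-h^A)\quad\text{for }A\in\cA'_i,\ B\in\cA'_j,\ i<j.
\end{equation}
By Lemma \ref{walk}(a), the new families are cross-$q$-intersecting. A walk with the type of $h^{[k_j]}$ starts at $-T$ with $\min\{k_j,r'\}$ steps up, and so lies in $U_j$. Thus $[k_j]\in\cA'_j$ for all $j$, and $\cA'_j\subseteq\cR_r$ for $j<t$.

We are done unless some $B\in\cA'_t$ has $|B\cap[r]|<q$. Since $|B|=r$, we have $2|B\cap[x]|-x\le|B\cap[r]|$ for every $x$, so $h^B\le0$. Therefore all entries of $\tau(h^B)$ are minimal, except possibly the entry for $r'\in J$, which is at most $0$. By (\ref{types}), $\cA'_j\subseteq\cP_{r'}$ for all $j<t$.

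If $t=2$, then $\cA'_1=\{[k_1]\}$ and $\cA'_2\subseteq\cR_{k_1}^{(r)}$. Double counting gives
\begin{equation}\label{double}
|\cR_{k_1}^{(r)}|\binom{n}{k_1}=|\cR_r^{(k_1)}|\binom nr.
\end{equation}
As $n\ge k_1+r$, it follows that $|\cA'_2|\le|\cR_r^{(k_1)}|$. Since $c_2\le1$, the pair $(\cR_r^{(k_1)},\{[r]\})$ has at least the same value. If $t>2$, apply the case of two families to $(\cA'_1,\cA'_t)$ and keep the other families. These lie in $\cP_r$, so the resulting tuple is cross-$q$-intersecting.
\end{proof}

Say that two sets {\it clash} if they share fewer than $q$ elements. The edge count in the next proof is adapted from the work of Lehman and Ron \cite{LR} on disjoint chains.

\begin{lem}\label{match} Let $k=l$, or let $k>l$ and $n\ge k+l$. Suppose that $\cB\subseteq\binom{[n]}{l}$ is not $q$-intersecting. Let $\cZ$ be the family of sets that contain a member of $\cB$ and clash with a member of $\cB$. Then there is a non-empty $\cV\subseteq\cZ^{(k)}$ such that at most $|\cV|$ members of $\cB$ clash with a member of $\cV$.
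\end{lem}
\begin{proof} If two sets clash and each contains a member of $\cB$, then both lie in $\cZ$. For $\cX\subseteq\cZ$, let $\Gamma_b(\cX)$ consist of the members of $\cZ^{(b)}$ that clash with a member of $\cX$. Call $a\in\{l,\dots,k\}$ {\it good} if some non-empty $\cX\subseteq\cZ^{(a)}$ has $|\Gamma_b(\cX)|\le|\cX|$, where $b=k+l-a$. We must show that $k$ is good. This is clear if $|\cZ^{(k)}|\ge|\cZ^{(l)}|$, since $\cZ^{(l)}\ne\emptyset$. Otherwise $l$ is good. So suppose that $a<k$ is good and $a+1$ is not.

Take a minimal witness $\cX$ for $a$. Let $\cY=\Gamma_{b-1}(\cX)$ and $\cY'=\Gamma_b(\cX)$, and let $\cX'$ consist of the members of $\cZ^{(a+1)}$ that contain a member of $\cX$. Since $n\ge a+b$, two clashing sets of total size less than $a+b$ miss some point, and adding it to either set keeps the clash. Hence every member of $\cX$ clashes with a member of $\cY'$, the family $\cX'$ is non-empty, and every member of $\cY$ is contained in a member of $\cY'$.

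By minimality and Hall's theorem, $\cX$ and $\cY'$ have a perfect matching by clashing pairs. Also $\Gamma_{b-1}(\cX')\subseteq\cY$. As $a+1$ is not good, $\cX'$ is matched by clashing pairs onto a proper subfamily of $\cY$. Consider the inclusion graphs between $\cX$ and $\cX'$ and between $\cY$ and $\cY'$. Let $E_1$ and $E_2$ be their numbers of edges, and let $\deg$ denote degrees in them.

Let $A\in\cX$ be matched with $B'\in\cY'$, and let $x\notin A$. If $x\notin B'$ or $B'\setminus\{x\}\in\cY$, then $A\cup\{x\}$ clashes with $B'\setminus\{x\}\in\cZ$, and so $A\cup\{x\}\in\cX'$. Hence $n-a-\deg A\le b-\deg B'$. This gives $\deg A\ge\deg B'$, and so $E_1\ge E_2$.

Let $A'\in\cX'$ be matched with $B\in\cY$, and let $x\notin B$. If $x\notin A'$ or $A'\setminus\{x\}\in\cX$, then $B\cup\{x\}$ clashes with a member of $\cX$, and so lies in $\cY'$. Hence $n-b+1-\deg B\le a+1-\deg A'$, which gives $\deg B\ge\deg A'$. The unmatched members of $\cY$ have positive degree, so $E_2>E_1$. This is a contradiction.
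\end{proof}

Among all cross-$q$-intersecting tuples with $\cA_j\subseteq\cR_r^{(k_j)}$, choose one of maximum value and, subject to that, with $|\cA_1|$ largest. Suppose that some $\cA_j$ with $j\ge2$ is not $q$-intersecting. Take $\cV$ from Lemma \ref{match} with $k=k_1$ and $\cB=\cA_j$. Each member of $\cV$ clashes with a member of $\cA_j$, so $\cV\cap\cA_1=\emptyset$. Each also contains a member of $\cA_j$, so it lies in $\cR_r$ and clashes with no member of any other family.

Add $\cV$ to $\cA_1$, and delete from $\cA_j$ the sets that clash with a member of $\cV$. Since $c_j\le1$, the value does not decrease, while $|\cA_1|$ grows. This contradicts our choice. Therefore $\cA_2\cup\cdots\cup\cA_t$ is $q$-intersecting, and Theorem \ref{main} bounds the value by the right side of (\ref{bound}). Together with Lemma \ref{inside}, this proves Theorem \ref{multi}.

\section{An application of Theorem \ref{main}}

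The weighted $q$-intersection problem asks for the heaviest $q$-intersecting family when the weight of a set depends on its size. It was studied by Bey and Engel \cite{BE}. For the truncated Boolean lattice, see Ahlswede, Bey, Engel and Khachatrian \cite{ABEK} and Gu and Wu \cite{GW}. Theorem \ref{main} solves the problem for all non-negative weights supported on the levels below $(n+q)/2$.

\begin{cor} Let $n\geq q$, and let $c_l\ge0$ for $q\le l<(n+q)/2$. Every $q$-intersecting family $\cB\subseteq2^{[n]}$ satisfies
$$\sum_lc_l|\cB^{(l)}|\le\max_i\sum_lc_l\left|\left\{A\in\binom{[n]}{l}:|A\cap[q+2i]|\ge q+i\right\}\right|.$$
\end{cor}
\begin{proof} Let $l_1>\cdots>l_m$ be the levels of positive weight. Apply Theorem \ref{main} with $r=n$, $k=l_1$, $\cA=\emptyset$, $\cB_j=\cB^{(l_j)}$ and the weights $\lambda c_{l_j}$. Here $\cP_n^{(l_j)}=\emptyset$. Divide by $\lambda$ and let $\lambda\to\infty$.
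\end{proof}

A single positive weight gives Theorem \ref{AK}, which was not used in our proofs.

\section{Remarks and open problems}

For $q+i\le r$, the family $\cF_{r,i}$ is just $\{A:|A\cap[q+2i]|\ge q+i\}$. For larger $i$ the latter family has no $r$-set, and the modified family $\cF_{r,i}$ is needed. For example, take $q=2$, $t=4$, $k_1=k_2=k_3=k$, $k_4=4$, $n=2k$ and unit weights. Divide (\ref{bound}) by $\binom{2k}{k}$ and let $k\to\infty$. The first term tends to $13/16$. The terms with $i=0,1,2,3$ tend to $3/256$ times $64$, $80$, $88$ and $90$. So for large $k$ the maximum occurs only when $q+i>r$.

The condition $n\ge k_1+k_2$ cannot be lowered in (\ref{bound}). Let $t=2$, $c_2=1$, $k_1>k_2$ and $k_1+k_2-q<n<k_1+k_2$. The numbers $N_d(\sigma)$ are non-increasing in $|d|$, for $d$ of the right parity, since taking a step and truncating at time $r$ both preserve symmetric unimodality. So $\gamma\le1$, and the identity in (\ref{phi}) gives $M=0$. The right side of (\ref{bound}) is therefore $|\cR_{k_2}^{(k_1)}|+1$. By (\ref{double}), the pair $(\{[k_1]\},\cR_{k_1}^{(k_2)})$ has a larger value. This suggests the following answer for the remaining values of $n$ and for general weights.

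\begin{problem} Let $k_1\ge\cdots\ge k_t\ge q$, $n>k_1+k_2-q$ and $c_1,\dots,c_t>0$, and put $r_a=\min_{j\ne a}k_j$. Do all non-empty cross-$q$-intersecting families $\cA_j\subseteq\binom{[n]}{k_j}$ satisfy
$$\sum_jc_j|\cA_j|\le\max\Big\{\max_a\Big(c_a|\cR_{r_a}^{(k_a)}|+\sum_{j\ne a}c_j|\cP_{r_a}^{(k_j)}|\Big),\ \max_i\sum_jc_j|\cF_{k_t,i}^{(k_j)}|\Big\}?$$
\end{problem}

Theorem \ref{SFQ} also covers $k<l$, and \cite{SFQ} describes its extremal families. Our proof gives neither extension.

\begin{problem} Does Theorem \ref{main} hold for $k<l_1$ when $n>2l_1-q$? Which families attain equality in Theorems \ref{main} and \ref{multi}?
\end{problem}

\end{document}
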